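# Congruences of degree three between Legendre polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n(x)$ be the Legendre polynomials. For rational $t\ne\pm1$, the value $P_{[p/4]}(t)$ is congruent modulo $p$ to the trace of Frobenius of an elliptic curve. Let $E$ be an elliptic curve over $\mathbb Q$ without complex multiplication, and let $E'/\mathbb Q$ be an elliptic curve not isogenous to $E$ over $\overline{\mathbb Q}$. We prove that if $F\ne0$ is a product of integer polynomials of degree at most three, then $F(a_p(E),a_p(E'))\not\equiv0\pmod p$ for a positive proportion of the primes $p$. As consequences we determine when $P_{[p/4]}(s)$ and $P_{[p/4]}(t)$ satisfy such a congruence, provided one of the two curves has no complex multiplication, and we treat the sums $\sum_{k=0}^{p-1}\binom{2k}k\binom{4k}{2k}/m^k$. This is a partial answer to a question of Matsusaka and Seki.

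MSC: Primary 11A07, Secondary 11G05, 11N36, 33C45

Keywords: Legendre polynomial; congruence; trace of Frobenius; sieve

## 1. Introduction

For an elliptic curve $E/\mathbb Q$ and a prime $p$ of good reduction put $a_p(E)=p+1-\#E(\mathbb F_p)$. By Hasse's theorem, $|a_p(E)|\le2\sqrt p$. For rational $t\ne\pm1$ let
$$E_t:\quad y^2=x^3+4x^2+2(1-t)x.$$
Z.H. Sun [S, Lemmas 2.2 and 4.2] proved that, for all but finitely many $p$,
$$P_{[\frac p4]}(t)\equiv\sum_{k=0}^{p-1}\binom{2k}k\binom{4k}{2k}\Big(\frac{1-t}{128}\Big)^k\equiv a_p(E_t)\pmod p.\tag{1.1}$$
At values such as $t=-\frac53,-\frac79,-\frac{65}{63}$, where $E_t$ has complex multiplication (CM), he evaluated (1.1) by binary quadratic forms. For the corresponding congruences modulo $p^2$ see [CvH], [KLMSY] and [Be].

The converse problem is to show that CM and isogenies are the only sources of congruences between such values. Luca and Zudilin [LZ] treated polynomial congruences for a single trace; see also [T]. Matsusaka and Seki [MS] asked whether, apart from the obvious exceptions, the sequences $(a_p(E))_p$ and $(a_p(E'))_p$ are algebraically independent in $\prod_p\mathbb F_p/\bigoplus_p\mathbb F_p$. In other words, for nonzero $F\in\mathbb Z[x,y]$, must
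$$F(a_p(E),a_p(E'))\equiv0\pmod p\tag{1.2}$$
fail for infinitely many $p$? They discuss the linear case.

If $\deg F\le2$, Hasse's bound turns (1.2) into one of finitely many equations $F(a_p(E),a_p(E'))=\nu p$, and Galois representations decide these. If $\deg F=3$, the quotient $\nu$ can have size $\sqrt p$, and this reduction fails. Moreover, the square $|a|,|b|\le2\sqrt p$ contains about $16p$ lattice points, so accidental zeros of $F$ modulo $p$ are to be expected in it.

In this paper we settle the cubic case when $E$ has no CM. Suppose that $E'$ is not isogenous to $E$ over $\overline{\mathbb Q}$ and that every irreducible factor of $F$ has degree at most $3$. We prove (Theorem 4.2) that
$$\liminf_{x\to\infty}\frac{\#\{p\le x:\ F(a_p(E),a_p(E'))\not\equiv0\pmod p\}}{\pi(x)}>0.\tag{1.3}$$
For example, for any such $F$, a positive proportion of the primes satisfy
$$F\Big(\sum_{k=0}^{p-1}\binom{2k}k\binom{4k}{2k},\ \sum_{k=0}^{p-1}(-1)^k\binom{2k}k\binom{4k}{2k}\Big)\not\equiv0\pmod p.\tag{1.4}$$
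The main step (Theorem 4.1) allows an arbitrary integer of size $O(\sqrt p)$ in place of $a_p(E')$. Our result falls short of full algebraic independence, since irreducible factors of degree at least $4$ are not covered.

The proof compares two densities. For suitable squarefree $M$, the primes with
$$p\equiv-1\pmod M\quad\text{and}\quad a_p(E)\equiv0\pmod M$$
have density $1/\varphi(M)^2$. We show by a sieve that accidental zeros of a cubic can account for density at most $K/(M\varphi(M))$, with $K$ independent of $M$. Since $M/\varphi(M)$ is unbounded, the first density exceeds the second for some $M$.

The excess factor $M/\varphi(M)$ is familiar from the local densities of Lang and Trotter [LT] and of Gekeler [G]. In the sieve we use the classical device of passing to the complementary divisor, as in [H].

Throughout, $p$ and $\ell$ are primes, $\omega(n)$ is the number of distinct prime factors of $n$, and $e(u)=e^{2\pi iu}$. Densities are natural densities in the set of primes. A *Chebotarev set* is the set of primes that are unramified in a given finite Galois extension of $\mathbb Q$ and have Frobenius in a given conjugacy class.

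## 2. The zeros of a cubic polynomial modulo $k$

In Sections 2 and 3, $G\in\mathbb Z[x,y]$ has degree $3$ and is irreducible over $\mathbb Q$, and $G_3$ is its homogeneous part of degree $3$. Implied constants may depend on $G$.

The factors of $G$ over $\overline{\mathbb Q}$ are distinct and conjugate. Hence one of the following holds.

(a) $G$ is absolutely irreducible.

(b) $G=0$ consists of three conjugate lines with distinct directions. Then $G_3$ has no zero in $\mathbb Z^2\setminus\{0\}$.

(c) $G=0$ consists of three parallel lines with rational direction. Then $G$ is a polynomial in one integral linear form.

Fix a positive multiple $\Delta$ of $6$ such that, for $\ell\nmid\Delta$, the reduction of $G$ modulo $\ell$ has degree $3$, is squarefree over $\overline{\mathbb F}_\ell$, and in case (a) is absolutely irreducible. Define the multiplicative function
$$g(k)=\frac1{k^2}\,\#\{\mathbf v\in(\mathbb Z/k\mathbb Z)^2:\ G(\mathbf v)\equiv0\pmod k\}.$$
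Let $\mathcal Q(D)$ be the set of positive integers $q$ such that $\ell^2\mid q$ whenever $\ell\mid q$ and $\ell\nmid D$.

**Lemma 2.1.** (i) *If $\ell\nmid\Delta$, then $g(\ell)\le3/\ell\le3/5$.*

(ii) *For every positive multiple $D$ of $\Delta$,*
$$\sum_{q\in\mathcal Q(D)}3^{\omega(q)}g(q)\,q^{1/12}<\infty.$$

(iii) *For $X,V\ge1$, the number of $\mathbf v\in\mathbb Z^2$ with $|\mathbf v|\le X$ and $|G(\mathbf v)|\le V$ is $O(XV^{1/3})$.*

Proof. A nonzero polynomial of degree $3$ has at most $3\ell$ zeros in $\mathbb F_\ell^2$. This gives (i).

After a change of variables in $\mathrm{GL}_2(\mathbb Z)$, we may suppose that $x^3$ has a nonzero coefficient $\gamma$ in $G$. For fixed $y$ write $G=\gamma(x-\theta_1)(x-\theta_2)(x-\theta_3)$. If $|G|\le V$, then $|x-\theta_j|\le V^{1/3}$ for some $j$. This proves (iii).

The same argument with the $\ell$-adic absolute value gives
$$g(\ell^i)\le3|\gamma|^{1/3}\ell^{-i/3}\quad\text{for all }\ell\text{ and all }i\ge1.\tag{2.1}$$
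Let $\ell\nmid\Delta$. The reduced cubic $G=0$ over $\mathbb F_\ell$ has at most three singular points. A nonsingular zero lifts to $\ell$ zeros modulo $\ell^2$, and a singular zero lifts to at most $\ell^2$. Thus $g(\ell^i)\le g(\ell^2)\le6\ell^{-2}$ for $i\ge2$. Using this for $i\le6$ and (2.1) for $i\ge7$, we obtain
$$\sum_{i\ge2}g(\ell^i)\ell^{i/12}\ll\ell^{-3/2}.$$
So the part of the Euler product for (ii) with $\ell\nmid D$ converges. The finitely many remaining factors converge by (2.1). This completes the proof.

For $\mathbf h=(h_1,h_2)\in\mathbb Z^2\setminus\{0\}$ put
$$S(\mathbf h,k)=\sum_{\substack{\mathbf v\bmod k\\k\mid G(\mathbf v)}}e\Big(\frac{\mathbf h\cdot\mathbf v}k\Big),\qquad\beta(\mathbf h)=\begin{cases}\gcd(h_1,h_2)&\text{in case (a),}\\|G_3(h_2,-h_1)|&\text{in case (b).}\end{cases}$$
In both cases $1\le\beta(\mathbf h)\ll|\mathbf h|^3$.

**Lemma 2.2.** *Assume (a) or (b). There is an absolute constant $c_0$ such that, for squarefree $k$ coprime to $\Delta$ and $u$ coprime to $k$,*
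$$|S(u\mathbf h,k)|\le c_0^{\omega(k)}k^{1/2}\gcd(k,\beta(\mathbf h))^{1/2}.$$

Proof. By the Chinese remainder theorem we may take $k=\ell$. If $\ell\mid\beta(\mathbf h)$, use Lemma 2.1(i).

Let $\ell\nmid\beta(\mathbf h)$, so that $\mathbf h\not\equiv0\pmod\ell$. A component of $G=0$ over $\overline{\mathbb F}_\ell$ on which $\mathbf h\cdot\mathbf v$ is constant must be a line with direction $(h_2,-h_1)$. In case (a) there is no such component. In case (b) its existence would imply $\ell\mid G_3(h_2,-h_1)$. Hence $\mathbf h\cdot\mathbf v$ is nonconstant on every component.

By [Bo, Theorem 6], for $\ell>3$ the exponential sum of a linear form along a plane cubic over $\mathbb F_\ell$ is $O(\sqrt\ell)$, with an absolute constant, if the form is nonconstant on every geometric component. The lemma follows.

Fix a Schwartz function $w\ge0$ on $\mathbb R^2$ such that $w\ge1$ on $[0,1]^2$ and $\widehat w$ is supported in the unit disc. One may take a constant multiple of $\phi^2$, where $\widehat\phi$ is a nonnegative even bump function with small support around $0$.

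**Lemma 2.3.** *Assume (a) or (b). Let $U,Y\ge1$, $\mathbf z\in\mathbb R^2$, $\mathbf c\in\mathbb Z^2$, and let $Q$ be a positive integer. For squarefree $k$ coprime to $Q\Delta$ define $R(k)$ by*
$$\sum_{\substack{\mathbf v\equiv\mathbf c\ (\mathrm{mod}\ Q)\\k\mid G(\mathbf v)}}w\Big(\frac{\mathbf v-\mathbf z}U\Big)=\widehat w(0)\frac{U^2}{Q^2}\,g(k)+R(k).$$
*Then, summing over such $k$, we have for every $\varepsilon>0$*
$$\sum_{k\le Y}|R(k)|\ll_\varepsilon(QY)^\varepsilon\,Y^{3/2}.$$

Proof. Apply Poisson summation in each residue class modulo $Qk$. The frequency $0$ gives the main term. If $Q\overline Q\equiv1\pmod k$, the other frequencies give
$$|R(k)|\ll\frac{U^2}{Q^2k^2}\sum_{0<|\mathbf h|\le Qk/U}|S(\overline Q\mathbf h,k)|.$$
Let $1\le T\le Y$ and $H=QT/U$. There are $O(H^2)$ vectors with $0<|\mathbf h|\le H$. Also $\sum_{k\le T}\gcd(k,\beta)\le T\tau(\beta)$, where $\tau$ is the divisor function. By Lemma 2.2,
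$$\sum_{T/2<k\le T}|R(k)|\ll_\varepsilon(QY)^\varepsilon\,\frac{U^2}{Q^2T^{3/2}}\,H^2\,T=(QY)^\varepsilon\,T^{3/2}.$$
Summing over $T=Y,Y/2,Y/4,\ldots$ gives the result.

## 3. The congruence $G(a,b)\equiv0\pmod p$ with $a,b=O(\sqrt p)$

We need two known upper bounds. The first is Selberg's sieve, whose proof applies unchanged to nonnegative weights.

**Lemma 3.1 ([HR, Theorem 4.1]).** *Let $(w_v)$ be summable nonnegative weights attached to integers $(n_v)$, and let $\mathcal L$ be a set of primes less than $Z$, where $Z\ge2$. Suppose that for all squarefree $d$ composed of primes in $\mathcal L$,*
$$\sum_{d\mid n_v}w_v=Ag(d)+R_d,$$
*where $A\ge0$, $g$ is multiplicative, and $0\le g(\ell)\le\min(3/\ell,3/5)$ for $\ell\in\mathcal L$. Then the total weight of those $v$ for which $n_v$ has no prime factor in $\mathcal L$ is at most*
$$cA\prod_{\ell\in\mathcal L}(1-g(\ell))+\sum_{d<Z^2}3^{\omega(d)}|R_d|,$$
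*where $c$ is an absolute constant.*

**Lemma 3.2 ([Sh, Theorem 1]).** *Let $f\ge0$ be a multiplicative function supported on the squarefree integers, with $f(\ell)\le8$ for all $\ell$. For large $y$, uniformly for $M\le y^{1/2}$ and $\gcd(n_0,M)=1$,*
$$\sum_{\substack{n\le y\\n\equiv n_0\ (\mathrm{mod}\ M)}}f(n)\ll\frac y{\varphi(M)\log y}\exp\Big(\sum_{\ell\le y,\ \ell\nmid M}\frac{f(\ell)}\ell\Big).$$

In the following theorem it is essential that $K$ does not depend on $M$.

**Theorem 3.1.** *Let $C\ge1$. There is a constant $K=K(G,C)$ with the following property. Let $M$ be squarefree and coprime to $\Delta$, and let $r,s\in\mathbb Z$ with $\gcd(r,M)=1$. Let $\mathcal B$ be the set of primes $p\equiv r\pmod M$ for which there are integers $a,b$ with*
$$|a|,|b|\le C\sqrt p,\qquad a\equiv s\pmod M,\qquad p\mid G(a,b),\qquad G(a,b)\ne0.\tag{3.1}$$
*Then $\mathcal B$ has upper density at most $\dfrac K{M\varphi(M)}$.*

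Proof. By dyadic summation it suffices to show that, for fixed $M$ and $X\to\infty$,
$$\#\big(\mathcal B\cap(X^2,2X^2]\big)\ll\frac{X^2}{M\varphi(M)\log X}+O_M(X^{2-1/300}).\tag{3.2}$$
Here and below, implied constants depend only on $G$ and $C$ unless indicated otherwise.

For $p$ in this range, the points $\mathbf v=(a,b)$ in (3.1) lie in $\mathcal R=[-2CX,2CX]^2$. On $\mathcal R$ we have $|G|\le BX^3$ for some $B=B(G,C)\ge1$. For large $X$, a nonzero value of $G$ on $\mathcal R$ therefore has at most one prime factor greater than $X^2$.

In case (c), $G$ takes only $O(X)$ values on $\mathcal R\cap\mathbb Z^2$, and (3.2) follows. So assume (a) or (b). We bound the number of points $\mathbf v$ that satisfy (3.1) for some prime $p\equiv r\pmod M$ in $(X^2,2X^2]$.

For such a point write $|G(\mathbf v)|=pm$, so that $m\le BX$. Let $n$ be the product of the primes $\ell\nmid M\Delta$ that divide $m$ exactly once, and put $q=m/n$. Then
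$$|G(\mathbf v)|=pqn,\qquad q\in\mathcal Q(M\Delta),\qquad n\text{ is squarefree},\qquad\gcd(n,qM\Delta)=1.\tag{3.3}$$

*Step 1: two negligible sets.* For $q\le BX$, the number of lattice points in $\mathcal R$ with $q\mid G(\mathbf v)$ is $O(g(q)X^2)$. By Lemma 2.1(ii), the points with $q>X^{1/20}$ number $O_M(X^{2-1/240})$. By Lemma 2.1(iii), the points with $|G(\mathbf v)|\le X^{3-1/100}$ number $O(X^{2-1/300})$. We discard both sets.

*Step 2: the size and the residue class of $n$.* Put $U=X^{1-1/50}$, and cover $\mathcal R$ by $O(X^2/U^2)$ squares $\mathbf z+[0,U]^2$. On each square $G$ varies by $O(X^{3-1/50})$. Hence, on a square containing a remaining point, $G$ has constant sign and $V\le|G|\le2V$ for some $V$ with $X^{3-1/100}\ll V\le BX^3$.

Fix such a square and a value $q\le X^{1/20}$. By (3.3),
$$N\le n\le4N,\qquad\text{where}\quad N=\frac V{2X^2q}\quad\text{and}\quad X^{9/10}\le N\le BX.$$
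Put $Q=qM$. Call a class $\mathbf c=(c_1,c_2)$ modulo $Q$ *admissible* if
$$c_1\equiv s\pmod M,\qquad q\mid G(\mathbf c),\qquad\gcd(G(\mathbf c)/q,M)=1.$$
Each of our points lies in an admissible class. If $\mathbf v\equiv\mathbf c\pmod Q$, then $G(\mathbf v)/q\equiv G(\mathbf c)/q\pmod M$. Since $p\equiv r\pmod M$ and the sign of $G$ is fixed, (3.3) shows that $n$ lies in a single reduced class $n_0\pmod M$. This class is determined by the square, $q$ and $\mathbf c$.

*Step 3: the sieve.* Fix also $\mathbf c$ and $n$. Give the weight $w((\mathbf v-\mathbf z)/U)$ to each $\mathbf v\equiv\mathbf c\pmod Q$ with $n\mid G(\mathbf v)$. Sift the values $G(\mathbf v)$ by the primes $\ell<Z=X^{1/20}$ with $\ell\nmid nQ\Delta$. By (3.3) our points survive, and each has weight at least $1$. By Lemmas 2.3 and 3.1, their number is
$$\ll\frac{U^2}{Q^2}\,g(n)\prod_{\substack{\ell<Z\\\ell\nmid nQ\Delta}}(1-g(\ell))+\sum_d3^{\omega(d)}|R(nd)|,\tag{3.4}$$
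where $d<Z^2$ is squarefree and coprime to $nQ\Delta$.

Sum the second term over $n$. By Lemma 2.3 we get at most
$$\sum_{k\le4BX^{11/10}}4^{\omega(k)}|R(k)|\ll_{M,\varepsilon}X^{33/20+\varepsilon}.$$
There are $O(X^{1/25})$ squares and $O_M(X^{3/20})$ pairs $(q,\mathbf c)$. So these terms contribute $O_{M,\varepsilon}(X^{1.84+\varepsilon})$ in all.

*Step 4: the main terms.* Write $q=q_1q_2$, where every prime factor of $q_1$ divides $M$ and $\gcd(q_2,M)=1$. Then $q_2\in\mathcal Q(\Delta)$. Let $f$ be the multiplicative function supported on the squarefree integers coprime to $\Delta$ with
$$f(\ell)=\frac{\ell\,g(\ell)}{1-g(\ell)}\le\frac{15}2\qquad(\ell\nmid\Delta).$$
Note that $f$ does not depend on $M$. The first term of (3.4) is at most
$$\frac{U^2}{Q^2}\,3^{\omega(q_2)}\,W\,\frac{f(n)}n,\qquad\text{where}\quad W=\prod_{\ell<Z,\ \ell\nmid M\Delta}(1-g(\ell)).$$
For $\ell\nmid\Delta$ we have $f(\ell)/\ell=g(\ell)+O(\ell^{-2})$. Hence Mertens' theorem gives
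$$W\exp\Big(\sum_{\ell\le4N,\ \ell\nmid M}\frac{f(\ell)}\ell\Big)\ll\exp\Big(\sum_{Z\le\ell\le4BX}\frac3\ell\Big)\ll1.$$
By Lemma 3.2, the sum of the first term of (3.4) over $N\le n\le4N$ with $n\equiv n_0\pmod M$ is therefore
$$\ll\frac{U^2}{Q^2}\cdot\frac{3^{\omega(q_2)}}{\varphi(M)\log X}.\tag{3.5}$$

By the Chinese remainder theorem, the number of admissible classes modulo $Q$ is $Q^2g(q_2)\mu(q_1)$. Here $\mu(q_1)$ is the Haar measure of
$$\Big\{(a,b)\in\prod_{\ell\mid M}\mathbb Z_\ell^2:\ a\equiv s\ (\mathrm{mod}\ M),\ \ \mathrm{ord}_\ell\,G(a,b)=\mathrm{ord}_\ell\,q_1\ \text{for all}\ \ell\mid M\Big\}.$$
These sets are disjoint for different $q_1$, so $\sum_{q_1}\mu(q_1)\le1/M$.

Summing (3.5) over $\mathbf c$, $q$ and the squares, we obtain
$$\ll\frac{X^2}{M\varphi(M)\log X}\sum_{q_2\in\mathcal Q(\Delta)}3^{\omega(q_2)}g(q_2).$$
The last sum converges by Lemma 2.1(ii), and it depends only on $G$. This proves (3.2) and the theorem.

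## 4. Congruences for $a_p(E)$ and $a_p(E')\pmod p$

**Lemma 4.1.** *Let $E/\mathbb Q$ be an elliptic curve without CM, and let $\mathcal P$ be a Chebotarev set of density $\delta$. There is a positive integer $N_0$ such that, for every squarefree $M$ coprime to $N_0$, the primes $p\in\mathcal P$ with*
$$p\equiv-1\pmod M\quad\text{and}\quad a_p(E)\equiv0\pmod M\tag{4.1}$$
*have density $\delta/\varphi(M)^2$.*

Proof. Let $L$ be the Galois extension defining $\mathcal P$. By Serre's open image theorem [Se], the image of $\mathrm{Gal}(\overline{\mathbb Q}/L)$ acting on the torsion of $E$ is open in $\mathrm{GL}_2(\widehat{\mathbb Z})$. So there is an even $N_0$ such that $\mathrm{Gal}(L(E[M])/L)=\mathrm{GL}_2(\mathbb Z/M\mathbb Z)$ whenever $\gcd(M,N_0)=1$. Comparing degrees gives
$$\mathrm{Gal}(L(E[M])/\mathbb Q)=\mathrm{Gal}(L/\mathbb Q)\times\prod_{\ell\mid M}\mathrm{GL}_2(\mathbb F_\ell).$$
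The Frobenius at $p$ has trace $a_p(E)$ and determinant $p$ on $E[\ell]$. For odd $\ell$, the matrices of trace $0$ and determinant $-1$ form the conjugacy class of $\mathrm{diag}(1,-1)$, whose centralizer has order $(\ell-1)^2$. The result now follows from Chebotarev's theorem.

**Theorem 4.1.** *Let $E/\mathbb Q$ be an elliptic curve without CM, let $\mathcal P$ be a Chebotarev set, and let $C>0$. Let $G^{(1)},\ldots,G^{(h)}\in\mathbb Z[x,y]$ be cubic polynomials irreducible over $\mathbb Q$. Then $\mathcal P$ has a subset of positive lower density on which the following holds: for every $i$ and every integer $b$ with $|b|\le C\sqrt p$,*
$$G^{(i)}(a_p(E),b)\equiv0\pmod p\quad\Longrightarrow\quad G^{(i)}(a_p(E),b)=0.$$

Proof. We may assume $C\ge2$. Let $K$ be the sum of the constants $K(G^{(i)},C)$ of Theorem 3.1. Since $\sum_\ell1/\ell$ diverges, we can choose a squarefree $M$, coprime to $N_0$ and to the integers $\Delta$ attached to the $G^{(i)}$, such that
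$$\frac M{\varphi(M)}\ge\frac{2K}\delta.$$
By Lemma 4.1, the primes $p\in\mathcal P$ satisfying (4.1) have density $\delta/\varphi(M)^2$.

Suppose the implication fails at such a prime. Since $|a_p(E)|\le2\sqrt p$, the prime lies in the set $\mathcal B$ of Theorem 3.1 for some $G^{(i)}$, with $r=-1$ and $s=0$. Therefore the implication holds on a set of lower density at least
$$\frac\delta{\varphi(M)^2}-\frac K{M\varphi(M)}\ge\frac\delta{2\varphi(M)^2}>0.$$
This proves the theorem.

It remains to exclude exact equations. This is a standard application of Chebotarev's theorem.

**Lemma 4.2.** *Let $E,E'$ be elliptic curves over $\mathbb Q$ that are not isogenous over $\overline{\mathbb Q}$, and suppose that $E$ has no CM. Let $k$ be the CM field of $E'$ if there is one, and let $k=\mathbb Q$ otherwise. For nonzero $H\in\mathbb Z[x,y,z]$, the primes $p$ that split completely in $k$ and satisfy $H(a_p(E),a_p(E'),p)=0$ have density zero.*

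Proof. Fix $\ell$. Let $T=\mathrm{GL}_2$ if $k=\mathbb Q$. Otherwise let $T\subset\mathrm{GL}_2$ be the maximal torus $(k\otimes\mathbb Q_\ell)^\times$. Put
$$\mathbf G=\{(u,u')\in\mathrm{GL}_2\times T:\ \det u=\det u'\}.$$
This group is connected, being an extension of $T$ by $\mathrm{SL}_2$. Let $\Gamma\subset\mathbf G(\mathbb Q_\ell)$ be the image of $\mathrm{Gal}(\overline{\mathbb Q}/k)$ acting on the two $\ell$-adic Tate modules.

The subgroup $\Gamma$ is open. For $k=\mathbb Q$, this is [Se, Théorème 6] together with Faltings' isogeny theorem [F]. In the CM case, the closure of the commutator subgroup of $\Gamma$ is open in $\mathrm{SL}_2(\mathbb Q_\ell)\times\{1\}$ by the open image theorem. Moreover, $\Gamma$ projects onto an open subgroup of $T(\mathbb Q_\ell)$ by the theory of complex multiplication.

The map $(u,u')\mapsto(\operatorname{tr}u,\operatorname{tr}u',\det u)$ from $\mathbf G$ to affine $3$-space is dominant. Thus $H(\operatorname{tr}u,\operatorname{tr}u',\det u)$ is a nonzero regular function on the smooth irreducible variety $\mathbf G$. Its zero set in $\Gamma$ is closed, is stable under conjugation, and has Haar measure zero. Applying Chebotarev's theorem to the finite quotients of $\Gamma$ gives the lemma.

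We now prove the main result.

**Theorem 4.2.** *Let $E,E'$ and $k$ be as in Lemma 4.2, and let $\mathcal P$ be a Chebotarev set of primes that split completely in $k$. Let $F\in\mathbb Z[x,y]$ be nonzero, and suppose that each of its irreducible factors over $\mathbb Q$ has degree at most $3$. Then the primes $p\in\mathcal P$ with*
$$F(a_p(E),a_p(E'))\not\equiv0\pmod p$$
*have positive lower density.*

Proof. Write $F$ as a nonzero integer times a product of nonconstant polynomials $G\in\mathbb Z[x,y]$ that are irreducible over $\mathbb Q$. By Hasse's bound, there is an integer $B$ such that $|G(a_p(E),a_p(E'))|\le Bp$ for every factor $G$ of degree at most $2$. Put
$$H(x,y,z)=\prod_G\ \prod_{\nu=-B}^B\big(G(x,y)-\nu z\big)\ne0,$$
where $G$ runs over all the factors, including the cubic ones.

Apply Theorem 4.1 to the cubic factors with $C=2$. Suppose that $p$ is a large prime in the resulting set and that $p\mid F(a_p(E),a_p(E'))$. Then $p\mid G(a_p(E),a_p(E'))$ for some factor $G$. If $\deg G=3$, this value is $0$ by Theorem 4.1. If $\deg G\le2$, it equals $\nu p$ with $|\nu|\le B$.

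In either case $H(a_p(E),a_p(E'),p)=0$. By Lemma 4.2 such primes have density zero. Removing them leaves a set of positive lower density, as required.

Taking $\mathcal P$ to be the set of all primes that split completely in $k$, we obtain (1.3).

**Remark 4.1.** If neither curve has CM, Theorem 4.2 applies within every reduced residue class. So it also excludes congruences whose form depends on the residue class of $p$, as those in [S] do. If $E'$ has CM, the restriction to split primes is necessary, because $a_p(E')=0$ for all large inert $p$.

## 5. Congruences between $P_{[\frac p4]}(s)$ and $P_{[\frac p4]}(t)\pmod p$

Let $\mathcal F$ be the set of nonzero $F\in\mathbb Z[x,y]$ whose irreducible factors over $\mathbb Q$ all have degree at most $3$.

**Theorem 5.1.** *Let $s,t\in\mathbb Q\setminus\{\pm1\}$, and suppose that $E_s$ has no CM. The following are equivalent.*

(i) *There is $F\in\mathcal F$ such that $F\big(P_{[\frac p4]}(s),P_{[\frac p4]}(t)\big)\equiv0\pmod p$ for all $p$ outside a set of density zero.*

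(ii) *$E_s$ and $E_t$ are isogenous over $\overline{\mathbb Q}$.*

(iii) *There is a nonzero integer $D$ such that, for all but finitely many $p$,*
$$P_{[\frac p4]}(t)\equiv\Big(\frac Dp\Big)P_{[\frac p4]}(s)\pmod p.$$

Proof. By (1.1) and Theorem 4.2, (i) implies (ii).

Assume (ii). The group $\mathrm{Hom}_{\overline{\mathbb Q}}(E_s,E_t)$ is free of rank one, so $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on it through a character of order at most $2$. Hence $E_t$ is isogenous over $\mathbb Q$ to a quadratic twist of $E_s$, and (1.1) gives (iii).

Finally, (iii) implies (i) with $F=(x-y)(x+y)$. The proof is complete.

**Theorem 5.2.** *Let $m,n\in\mathbb Z\setminus\{0,64\}$, and suppose that some odd prime divides $m-64$ but not $n-64$. For every $F\in\mathcal F$, the primes $p$ with*
$$F\Big(\sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{4k}{2k}}{m^k},\ \sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{4k}{2k}}{n^k}\Big)\not\equiv0\pmod p$$
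*have positive lower density.*

Proof. Put $s=1-128/m$ and $t=1-128/n$. A direct calculation gives
$$j(E_s)=\frac{64(3s+5)^3}{(1-s)^2(1+s)}=\frac{(m-48)^3}{m-64},\qquad j(E_t)=\frac{(n-48)^3}{n-64}.$$
Let $\ell$ be the odd prime in the hypothesis. Since $\gcd(m-48,m-64)$ divides $16$, the number $j(E_s)$ is not $\ell$-integral, whereas $j(E_t)$ is.

CM curves have integral $j$-invariants, so $E_s$ has no CM. Isogenies preserve potentially good reduction, so $E_s$ and $E_t$ are not isogenous over $\overline{\mathbb Q}$. The result now follows from (1.1) and Theorem 4.2.

Taking $m=1$ and $n=-1$ in Theorem 5.2 gives (1.4).

**Remark 5.1.** For irreducible factors of degree at least $3$, the degree enters Section 4 only through Theorem 3.1. If that upper bound were known for irreducible polynomials of every degree $d\ge3$, the same proof would give algebraic independence for the pairs in Theorem 4.2. For $d\ge4$, however, the cofactor $G(a,b)/p$ has size $X^{d-2}\ge X^2$, while the method of Lemma 2.3 handles moduli only up to about $X^{4/3}$. We have no proof in that range.
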